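# Large Dimensional Factor Models with Outcome-Dependent Missing Observations: A Sharp Memory Threshold for Normal Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution theory of Xiong and Pelger for factor models with missing entries requires the observation pattern to be independent of the factors and errors. We let the pattern depend on the loadings, the factors and the past shocks of all units through an unknown rule. A least squares estimator imputes every entry at rate $\sqrt{\min(N,T)}$ under any such rule with sufficient overlap. If the rule reads the last $L$ periods and stores $b$ bits per unit, then centered normal inference at this rate is possible for almost all entries if and only if $\min\{b/\log(2T/L),\,N/T\}\to0$. The variance has no correction term for missing data. The theory covers staggered adoption triggered by recent outcomes, including serially correlated errors and anticipation.

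## 1 Introduction

Whether an entry of a panel is observed often depends on how the panel has evolved. Funds stop reporting after poor returns, workers enter training after a fall in earnings, and regions adopt a policy after seeing their own and their neighbors' outcomes. In causal applications each such decision removes untreated outcomes from the data, and these are the entries one wants to impute.

Xiong and Pelger (2023, Theorem 2) prove asymptotic normality of estimated loadings, factors and imputed values in an $N\times T$ approximate factor model. Their observation pattern may depend on the loadings, but it must be independent of the factors and the idiosyncratic errors. This excludes the examples above. This paper determines how far the independence condition can be dropped.

We allow an unknown observation rule that knows all loadings and factors, reads the last $L$ shocks of all units, and carries a state of $b$ bits per unit. We obtain three results.

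1. Whatever the memory of the rule, every entry is estimated at rate $\sqrt{\min(N,T)}$.
2. If $\min\{b/\log(2T/L),N/T\}\to0$, the imputed values are asymptotically normal at all but a vanishing fraction of the entries. Their variance is that of two infeasible regressions on the true factors and loadings. In particular, the variance correction of Xiong and Pelger disappears.
3. If this condition fails, no estimator has a centered normal limit at that rate. The exceptional entries in the second result also cannot be avoided in general.

We use the same orders of moments as Xiong and Pelger. We do not need stationary factors, distinct eigenvalues or convergent overlap fractions. Two of our conditions are stronger. The errors follow a linear process, whereas they assume the required central limit theorems directly. We also require overlap for every $r+1$ units instead of every two, where $r$ is the number of factors. Section 2.2 shows that fewer units do not suffice once the pattern may depend on the factors.

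The difficulty is regression to the mean. A rule that retains lucky units biases all their estimated loadings in the same direction, so the bias does not average out. To create a bias as large as a standard error, however, the rule must track long sums of shocks. We show that this costs memory at each of about $\log(T/L)$ time scales.

Our work relates to three fields. In factor analysis with missing data, Jin, Miao and Su (2021) treat random missingness. Bai and Ng (2021), Choi and Yuan (2023) and Yan and Wainwright (2024) treat block and staggered designs. Su and Wang (2024) develop least squares inference under selection on factors and loadings, and Duan, Pelger and Xiong (2024) allow selection on latent components and two-way fixed effects. These papers take the pattern to be exogenous with respect to the errors. In that setting, limits without a correction term are already known.

For adaptive designs, Dwivedi et al. (2022) allow arbitrary randomized policies and nonlinear factor models. They obtain entrywise intervals of width about $T^{-1/4}$ when there are finitely many unit types. Duan, Li and Xia (2024) obtain normality by weighting with the known propensities of an $\varepsilon$-greedy policy. Arkhangelsky and Hirshberg (2023) study average effects in block designs with selection on past outcomes. We obtain entrywise normality at the complete-data rate, for rules that may be unknown and deterministic.

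Finally, the logarithmic threshold is inspired by the coin problem in streaming algorithms. Braverman, Garg and Woodruff (2020) prove that computing the majority of $n$ random bits needs $\Omega(\log n)$ bits of memory, and they also treat many copies of the problem. We prove a correlation inequality in the same spirit for vector martingales. It uses the entropy bound on selection bias of Russo and Zou (2016).

Section 2 presents the model and the estimator, and Section 3 the assumptions on the factor model. Sections 4 and 5 give the positive and negative results. Section 6 provides standard errors, and Section 7 allows selection on current and future shocks. All proofs are in the Appendix.

## 2 Model and Estimation

### 2.1 Model

The outcomes are
$$Y_{it}=C_{it}+e_{it},\qquad C_{it}=\Lambda_i^\top F_t,\qquad i\le N,\ t\le T,$$
where $\Lambda_i,F_t\in\mathbb R^r$ and $r$ is fixed and known. We observe $W_{it}\in\{0,1\}$ and $W_{it}Y_{it}$. Columns are denoted by $Y_t,W_t,e_t$, and all limits are taken as $\delta=\min(N,T)\to\infty$. The errors are generated by independent innovations:
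$$e_t=\sum_{k=0}^d\Psi_{t,k}\,\varepsilon_{t-k}.\tag{1}$$
The order $d$ may grow arbitrarily with the sample. The case $d=0$ gives serially independent errors.

### 2.2 Missing Observations

Let $U$ collect exogenous covariates and any randomization used by the rule. For a set $\mathcal I$ of units, let $\mathcal Q_{\mathcal I}$ be the set of periods in which all of them are observed.

**Assumption 1 (Observational Pattern).**

1. *Predetermination.* $W_t$ is a function of $(\Lambda,F,U)$ and of the innovations $\varepsilon_s$ with $s\le t-d-1$.
2. *Overlap.* For some $q>0$, with probability tending to one, all sets $\mathcal I$ of at most $r+1$ units and all periods $t$ satisfy
$$\frac1T\sum_{s\in\mathcal Q_{\mathcal I}}F_sF_s^\top\succeq qI_r,\qquad \frac1N\sum_jW_{jt}\Lambda_j\Lambda_j^\top\succeq qI_r .$$

For $d=0$, the first part allows any dependence on past outcomes. For $d>0$ it imposes a reaction lag, which Section 7 removes for staggered adoption.

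The number $r+1$ cannot be lowered. Take $r+1$ groups of units with loadings $\lambda_0,\dots,\lambda_r$, any $r$ of which are linearly independent. Split time into $r+1$ parts, and let group $k$ be missing in part $k$. Then any $r$ units overlap. Yet doubling $\lambda_0$ and refitting the factors outside part $0$ preserves all observed common components and doubles the missing ones in part $0$.

We say that the rule has *window* $L\in[1,T]$ and uses $b\ge1$ *bits per unit* if
$$(W_t,S_t)=g_t(S_{t-1},\varepsilon_{t-d-L},\dots,\varepsilon_{t-d-1};\Lambda,F,U),\tag{2}$$
where $S_0$ is constant and each state $S_t$ takes at most $2^{bN}$ values. The measurable maps $g_t$ are arbitrary and unknown. A rule that reads $L'$ consecutive outcome vectors has window $L'+d$. Define
$$\kappa=\min\Big\{1,\ \frac{b}{\log(2T/L)}\Big\},$$
and set $\kappa=1$ if no representation (2) is assumed. The main examples are the following.

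1. *Selection on latent components.* Any function of $(\Lambda,F,U)$ has $b=L=1$.
2. *Staggered adoption or attrition.* Units leave in response to recent outcomes and to the treatment status of any units. The state is $W_t$, so $b=1$ and $\kappa\to0$ whenever $L=o(T)$.
3. *Switching.* A rule that also remembers the last $k$ columns of $W$ has $b=k$.
4. *Selection on cumulative performance.* A rounded running sum for each unit takes $b$ of order $\log T$.

### 2.3 Estimator

Write $\|X\|_W^2=(NT)^{-1}\sum_{i,t}W_{it}X_{it}^2$. We represent an estimate of the loading space by a basis $\tilde\Lambda$ with $\tilde\Lambda^\top\tilde\Lambda/N=I_r$.

First, choose a starting value. Under staggered adoption, use principal components on the fully observed periods. Appendix A.2 gives a starting value for every pattern in Assumption 1. For fixed $r$ it needs one convex program and polynomially many regressions.

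Second, repeat the following Gauss–Newton update $\lceil\log_2\delta\rceil+1$ times. Regress the observed entries of each $Y_t$ on $\tilde\Lambda$ to obtain $\tilde F_t$. Then solve the linear least squares problem
$$\min_{a\in\mathbb R^{N\times r},\ f\in\mathbb R^{T\times r}}\ \|Y-a\tilde F^\top-\tilde\Lambda f^\top\|_W\quad\text{subject to }\tilde\Lambda^\top a=0,\tag{3}$$
and replace $\tilde\Lambda$ by a normalized basis of the column space of $\tilde\Lambda+a$.

Third, regress the observed entries of each column on $\tilde\Lambda$ to obtain $\hat F_t$, and those of each row on $\hat F$ to obtain $\hat\Lambda_i$. The imputed value is $\hat C_{it}=\hat\Lambda_i^\top\hat F_t$. The estimator uses no information about the rule.

### 2.4 Illustration

Let $\Lambda_i=F_t=1$, with independent standard normal errors. All units are observed up to $T_0=T/2$. Afterwards a unit remains only if its last $L\le T_0$ errors have a positive sum. The average pre-period error of a remaining unit then has mean $\sqrt{2L/\pi}/T_0$. Its loading is overestimated, and the later factors are underestimated.

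This bias is negligible relative to $\delta^{-1/2}$ when $L=o(T)$ or $N=o(T)$. For $L=T_0$ it has order $T^{-1/2}$, and a rule with window one can reproduce it by keeping a running sum.

## 3 Assumptions

We write $|\cdot|$ for the Euclidean or Frobenius norm.

**Assumption 2 (Factor Model).** There is a constant $M$ such that:

1. $\mathbb E|\Lambda_i|^4\le M$ and $\mathbb E|F_t|^4\le M$.
2. The $\varepsilon_{js}$ are mutually independent and independent of $(\Lambda,F,U)$. They have mean zero, variance one and $\mathbb E\varepsilon_{js}^8\le M$.
3. The $N\times N$ matrices $\Psi_{t,k}$ are nonrandom. Their absolute row and column sums are at most $\psi_k$, where $\sum_k\psi_k\le M$.
4. The covariance matrices of $e_t$ and of $(e_{i1},\dots,e_{iT})$ have eigenvalues at least $1/M$.

The errors can thus be heteroskedastic and weakly dependent in both dimensions. The dependence among the loadings and factors is unrestricted.

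## 4 Asymptotic Results

### 4.1 Consistency

Define
$$A_i=\frac1T\sum_sW_{is}F_sF_s^\top,\qquad m_i=\frac1{\sqrt T}\sum_sW_{is}F_se_{is},\qquad u_i=\frac{A_i^{-1}m_i}{\sqrt T},$$
$$B_t=\frac1N\sum_jW_{jt}\Lambda_j\Lambda_j^\top,\qquad n_t=\frac1{\sqrt N}\sum_jW_{jt}\Lambda_je_{jt},\qquad v_t=\frac{B_t^{-1}n_t}{\sqrt N}.$$
Here $u_i$ and $v_t$ are the errors of the regressions on the true factors and on the true loadings.

**Theorem 1.** *Let Assumptions 1 and 2 hold, and put*
$$\rho=\frac1\delta+\frac1{\delta^{1/2}T^{1/4}}+\frac{\kappa^{1/16}}{\sqrt T}.$$
*There is an invertible matrix $H$ such that, along every sequence of entries $(i,t)$,*
$$H^{-1}\hat\Lambda_i-\Lambda_i=u_i+O_P(\rho),\qquad H^\top\hat F_t-F_t=v_t+O_P(\rho),$$
$$\hat C_{it}-C_{it}=F_t^\top u_i+\Lambda_i^\top v_t+O_P(\rho).$$
*Moreover, $u_i=O_P(T^{-1/2})$ and $v_t=O_P(N^{-1/2})$. Hence all three errors are $O_P(\delta^{-1/2})$, whatever the memory of the rule.*

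The remainder is $o(\delta^{-1/2})$ exactly when $\kappa\delta/T\to0$, which is the condition stated in the introduction.

### 4.2 Asymptotic Normality

We compute variances as if the realized pattern were fixed:
$$\Phi_i=\frac1T\sum_{s,s'}W_{is}W_{is'}F_sF_{s'}^\top\,\mathbb E[e_{is}e_{is'}],\qquad \Omega_t=\frac1N\sum_{j,l}W_{jt}W_{lt}\Lambda_j\Lambda_l^\top\,\mathbb E[e_{jt}e_{lt}],$$
$$\Sigma_{\Lambda,i}=A_i^{-1}\Phi_iA_i^{-1},\qquad\Sigma_{F,t}=B_t^{-1}\Omega_tB_t^{-1},\qquad\sigma_{it}^2=\frac{F_t^\top\Sigma_{\Lambda,i}F_t}T+\frac{\Lambda_i^\top\Sigma_{F,t}\Lambda_i}N .$$

A sequence of entries is *nondegenerate* if $\sigma_{it}^{-1}=O_P(\sqrt\delta)$. This holds when $|\Lambda_i|$ and $|F_t|$ are bounded away from zero in probability. A statement holds for *almost all* entries if it holds along every sequence that avoids certain nonrandom sets of $o(NT)$ entries. We use the same term for units and periods.

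**Theorem 2.** *Let Assumptions 1 and 2 hold, and let $\kappa\delta/T\to0$.*

1. *If $\kappa\to0$ and $\sqrt T/N\to0$, then for almost all $i$,*
$$\sqrt T\,\Sigma_{\Lambda,i}^{-1/2}(H^{-1}\hat\Lambda_i-\Lambda_i)\xrightarrow d\mathcal N(0,I_r).$$
2. *If $N=O(T)$, then for every $t$,*
$$\sqrt N\,\Sigma_{F,t}^{-1/2}(H^\top\hat F_t-F_t)\xrightarrow d\mathcal N(0,I_r).$$
3. *For almost all nondegenerate entries,*
$$(\hat C_{it}-C_{it})/\sigma_{it}\xrightarrow d\mathcal N(0,1).$$
4. *Part 3 needs no exceptional set if $N/T\to0$. Parts 1 and 3 need none in either of the following cases:*
   - *(a) $A_i,\Phi_i,B_t,\Omega_t$ differ by $o_P(1)$ from functions of $(\Lambda,F,U)$.*
   - *(b) The $\Psi_{t,k}$ are diagonal, and each row of $W$ follows its own rule (2), which has at most $2^b$ states and reads only that unit's innovations.*

Case (a) includes all exogenous patterns. It is a stability condition in the sense of Lai and Wei (1982). The rest of the theorem needs no stability, so adoption dates may remain random functions of the errors in the limit.

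With i.i.d. errors of variance $\sigma_e^2$,
$$\sigma_{it}^2=\sigma_e^2\big(F_t^\top A_i^{-1}F_t/T+\Lambda_i^\top B_t^{-1}\Lambda_i/N\big).$$
Yan and Wainwright (2024) show that this variance is optimal for fixed block designs with Gaussian errors. Feedback below the threshold leaves the formula unchanged.

## 5 Limits of Inference under Feedback

A procedure consists of statistics $\tilde C_{it}$ and $\tilde s_{it}>0$. We call it *normal at* $(i,t)$ if $\tilde s_{it}=O_P(\delta^{-1/2})$ and $(\tilde C_{it}-C_{it})/\tilde s_{it}\xrightarrow d\mathcal N(0,1)$. One might hope that some procedure is normal under every predetermined pattern. This is false.

**Theorem 3.** *Let $T=O(N)$. The following models satisfy Assumptions 1 and 2 with independent standard normal errors.*

1. *If $\liminf\kappa>0$, there are two one-factor models with simultaneous adoption, window $L$ and $b$ bits per unit whose observed data have exactly the same distribution. On a fixed set of more than $NT/3$ nondegenerate entries, their common components are nonrandom and differ by at least $2/\sqrt T$. At none of these entries is any procedure normal in both models.*
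2. *There are two two-factor models with $b=L=1$ and a nondegenerate entry at which no procedure is normal in both.*

In part 2 the rule devotes its pooled memory to a single unit. Hence the exceptional set in Theorem 2 cannot be removed by choosing another estimator.

**Corollary 1.** *Fix sequences $N,T,b,L$. Consider all models that satisfy Assumptions 1 and 2 and equation (2), with $d=0$ and diagonal $\Psi_{t,0}$. A procedure that is normal at almost all nondegenerate entries in each of these models exists if and only if*
$$\min\Big\{\frac b{\log(2T/L)},\ \frac NT\Big\}\to0 .$$

Sufficiency follows from Theorem 2 and Proposition 1 below. If the condition fails, Theorem 3.1 applies along a subsequence.

## 6 Feasible Estimation and Testing

Like Xiong and Pelger, we estimate variances under a known sparsity pattern. Let $d$ be fixed and known. Let $\mathcal P$ be a known symmetric set of pairs that contains every $(j,l)$ with $\mathbb E[e_{jt}e_{lt}]\ne0$, and in which each unit appears a bounded number of times. With $\hat e_{it}=Y_{it}-\hat C_{it}$, put
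$$\hat\Phi_i=\frac1T\sum_{|s-s'|\le d}W_{is}W_{is'}\hat F_s\hat F_{s'}^\top\hat e_{is}\hat e_{is'},\qquad\hat\Omega_t=\frac1N\sum_{(j,l)\in\mathcal P}W_{jt}W_{lt}\hat\Lambda_j\hat\Lambda_l^\top\hat e_{jt}\hat e_{lt}.$$
Define $\hat\sigma_{it}^2$ by substituting these matrices and $(\hat\Lambda,\hat F)$ into $\sigma_{it}^2$.

**Proposition 1.** *Under these conditions and Assumptions 1 and 2, $\hat\sigma_{it}^2/\sigma_{it}^2\xrightarrow P1$ at every nondegenerate entry.*

The usual $t$-tests and confidence intervals for a counterfactual mean $C_{it}$ are therefore valid wherever Theorem 2.3 applies. Above the threshold, Theorem 1 still shows that $\hat C_{it}\pm c_{NT}\delta^{-1/2}$ has coverage tending to one for any $c_{NT}\to\infty$.

## 7 Generalization of the Missing Patterns

Predetermination may fail in an arbitrary way for a growing number of periods per unit.

**Theorem 4.** *Let Assumption 2 hold, and let $W$ satisfy Assumption 1.2. Suppose some pattern $W^\circ$ satisfies Assumption 1.1 and*
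$$\max_i\sum_t|W_{it}-W_{it}^\circ|\le p=o(T^{1/3}).$$
*Let $\kappa$ refer to $W^\circ$. Then parts 1–3 of Theorem 2 and Proposition 1 hold for the estimator computed from $W$, with $t$ restricted to almost all periods.*

Consider staggered adoption in which $W_t$ is any function of $W_{t-1}$, $(\Lambda,F,U)$ and $Y_{t-L},\dots,Y_{t+a}$. Put $p=a+d+1$ and $W_t^\circ=W_{t-p}$, where columns before period one consist of ones. The delayed pattern is predetermined, has $b=1$ and window $L+p$, and differs from $W$ in at most $p$ periods per unit.

Normal inference therefore holds at almost all nondegenerate entries whenever $L=o(T)$ and $a+d=o(T^{1/3})$. This covers a dip in serially correlated outcomes before treatment, as well as units that foresee their next outcomes.

## 8 Conclusion

Normal inference on imputed values does not require an exogenous observation pattern. When $T=O(N)$, it is possible exactly when the rule stores $o(\log(2T/L))$ bits per unit. When $N=o(T)$, it is possible under any predetermined rule with overlap.

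Two questions remain open. We have not optimized the dependence of the remainder on $\kappa$, and our bound decays slowly. For $N/T\to\infty$ and $\kappa\to0$, we obtain the limit law of the imputed values, but for the factors themselves only the bound $o_P(T^{-1/2})$.

## Appendix

**Notation.** For an array $a$ with $N$ or $T$ rows, $\|a\|^2$ is the average squared row length. Let $D_t=\operatorname{diag}(W_t)$. Let $\mathcal F_s$ be generated by $(\Lambda,F,U)$ and the innovations up to date $s$. We say that $W_t$ and $S_t$ are *decided* at date $t-d-1$.

Unless stated otherwise, expectations, $L^p$ norms and the word "nonrandom" are conditional on $(\Lambda,F,U)$. Constants in $\lesssim$ depend on $r,q,M$ and on a bound $\bar M$ for $N^{-1}\sum|\Lambda_j|^4$ and $T^{-1}\sum|F_t|^4$. Such a bound fails with probability at most $2M/\bar M$, so conditional bounds imply unconditional $O_P$ bounds.

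Before inverting $A_i$ or $B_t$, we raise its eigenvalues to at least $q$. This changes nothing on the overlap event and makes inversion bounded and Lipschitz.

Martingale differences satisfy $\|\sum\Delta_s\|_{L^p}^2\lesssim\sum\|\Delta_s\|_{L^p}^2$ for $2\le p\le8$, by Burkholder's inequality. Apply this to each lag in (1), using $\|\Psi_{t,k}\|_{\rm op}\le\psi_k$. If $x_t$ is a function of $W_t$ and $|x_t|\le c_t$, then
$$\Big\|\sum_tx_t^\top e_t\Big\|_{L^8}^2\lesssim\sum_tc_t^2.\tag{A.1}$$
In particular, $m_i$ and $n_t$ are bounded in $L^8$.

For $R\ge1$ write $\varepsilon=\varepsilon'+\varepsilon''$, where $\varepsilon'_{js}$ is the centered version of $\varepsilon_{js}\mathbf 1\{|\varepsilon_{js}|\le R\}$. Then $\varepsilon'_{js}$ is sub-Gaussian with variance proxy $R^2$ and has variance at most one, while $\|\varepsilon''_{js}\|_{L^4}\lesssim1/R$.

### A.1 Limited Memory and Sums of Shocks

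For an interval of dates $J=(s_1,s_2]$, let $\mathcal K_J$ be generated by $\mathcal F_{s_1}$, the innovations after $s_2$, and the columns decided after $s_2$.

**Lemma 1.** *Let $X=\sum_sP_s\varepsilon_s$ be a finite sum, where $P_s$ is an $\mathcal F_{s-1}$-measurable $N\times N$ matrix. Suppose $\|P_s\|_{\rm op}\le h_s$ for nonrandom $h_s$ with $\sum h_s^2\lesssim1$ and $\sum h_s^4\lesssim1/T$. Let $\mu$ be a nonrandom measure on $\mathbb Z$ of mass $\lesssim1$. Let $\xi\in\mathbb R^N$ be random, and for each $J$ let $\xi^J$ be $\mathcal K_J$-measurable.*

1. *If $\|\xi\|_{L^2}\lesssim\sqrt N$ and $\|\xi-\xi^J\|_{L^2}\lesssim\sqrt N\mu(J)$ for all $J$, then $|\mathbb E\,\xi^\top X|\lesssim N\kappa^{1/4}$.*
2. *If $\|\xi_j\|_{L^4}\le c_j$ and $\|\xi_j-\xi_j^J\|_{L^4}\le c_j\mu(J)$ for all $j$ and $J$, where $\sum c_j^2\lesssim N$, then*
$$\mathbb E(\xi^\top X/N)^2\lesssim\kappa^{1/8}+N^{-1}+T^{-1/2}.$$

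*Proof of part 1.* Put $\nu=\sqrt{T/L}$. If $\kappa=1$ or $\nu<2$, then $\kappa\gtrsim1$ and Cauchy–Schwarz suffices. Otherwise let $\ell=\lfloor\log_2\nu\rfloor\gtrsim\log(2T/L)$ and $X'=\sum P_s\varepsilon_s'$. Then $|\mathbb E\,\xi^\top(X-X')|\lesssim N/R$.

*Step 1: Decompose over time scales.* Cut $\mathbb Z$ into runs of $L$ dates. By Cauchy–Schwarz, each run has weight $\sum h_s^2\lesssim1/\nu$. Merge consecutive runs greedily into cells, indexed by $c\in\mathbb Z$. Each cell then has at least $L$ dates and weight $\lesssim1/\nu$, and all the weight lies in $\lesssim\nu$ consecutive cells.

Let $\varepsilon^c$ denote the innovations in cell $c$. Let $\mathcal G_c$ and $S^c$ denote the filtration and the current state at its end. For $0\le k<\ell$, let $X_{c,k}$ be the part of $X'$ that comes from the cells in $(c-2^{k+1},c-2^k]$. Each cell lies in $2^k$ such ranges, so
$$\ell X'=\sum_{k<\ell}\sum_c2^{-k}X_{c,k}.$$
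Only $\lesssim\nu$ values of $c$ contribute, and we restrict the sums to them.

*Step 2: Bound the information in the state.* With $\operatorname{Ent}$ denoting entropy, put
$$\iota_{c,k}=\operatorname{Ent}(S^c\mid\mathcal G_{c-2^{k+1}},\varepsilon^c)-\operatorname{Ent}(S^c\mid\mathcal G_{c-2^k},\varepsilon^c).$$
These terms are nonnegative and telescope, so $\sum_k\iota_{c,k}\le bN$.

Given $(\mathcal G_{c-2^{k+1}},\varepsilon^c)$, the vector $X_{c,k}$ is centered and sub-Gaussian with variance proxy $V\lesssim R^22^k/\nu$. This uses the independence of $\varepsilon^c$ and $\mathcal G_{c-1}$. Conditioning further on $S^c=x$ changes the law on $\mathcal G_{c-2^k}$ by a relative entropy $K_x$, whose average is $\iota_{c,k}$. By the Donsker–Varadhan inequality, the new mean $\bar x$ of $X_{c,k}$ satisfies $\lambda^\top\bar x\le K_x+V|\lambda|^2/2$ for all $\lambda$. Hence $|\bar x|^2\le2VK_x$.

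With $\mathcal H_{c,k}=\sigma(\mathcal G_{c-2^{k+1}},\varepsilon^c,S^c)$ and $\bar X_{c,k}=\mathbb E[X_{c,k}\mid\mathcal H_{c,k}]$, this gives
$$\mathbb E|\bar X_{c,k}|^2\lesssim R^22^k\iota_{c,k}/\nu.\tag{A.2}$$

*Step 3: Use the form of the rule.* Let $J=J_{c,k}$ be the union of the cells in $(c-2^{k+1},c]$. By (2), the columns decided after $J$ are functions of $S^c$, $\varepsilon^c$ and later innovations. Thus $\mathbb E[\xi^J\mid\mathcal G_c]$ is $\mathcal H_{c,k}$-measurable. Writing $Z_c=\mathbb E[\xi\mid\mathcal G_c]$, we obtain
$$\mathbb E\,\xi^\top X_{c,k}=\mathbb E(Z_c-Z_{c-2^{k+1}})^\top\bar X_{c,k}+\mathbb E(\xi-\xi^J)^\top(X_{c,k}-\bar X_{c,k}).$$

Multiply by $2^{-k}$ and sum over $c$ and $k$. Orthogonality of martingale increments gives $\sum_c\mathbb E|Z_c-Z_{c-2^{k+1}}|^2\lesssim2^kN$. By (A.2) and Cauchy–Schwarz, the first terms contribute at most a constant times
$$R\Big(\sum_{k,c}2^{-k}\mathbb E|Z_c-Z_{c-2^{k+1}}|^2\Big)^{1/2}\Big(\frac1\nu\sum_{c,k}\iota_{c,k}\Big)^{1/2}\lesssim RN\sqrt{\ell b}.$$
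Since $\sum_c\mu(J_{c,k})\lesssim2^k$ and $\mathbb E|X_{c,k}|^2\lesssim N2^k/\nu$, the second terms contribute $\lesssim N\sum_{k<\ell}\sqrt{2^k/\nu}\lesssim N$.

Dividing by $\ell$ gives $|\mathbb E\,\xi^\top X|\lesssim N(R\sqrt\kappa+1/R)$. Take $R=\kappa^{-1/4}$.

*Proof of part 2.* Let $\Delta_s=P_s\varepsilon_s$ and $X^{(s)}=\sum_{s'<s}\Delta_{s'}$. Then
$$(\xi^\top X)^2=\xi^\top\Big(\sum_s\Delta_s\Delta_s^\top\Big)\xi+2\sum_l\xi_l\,\xi^\top\sum_sX_l^{(s)}\Delta_s .$$
The compensator of $\sum\Delta_s\Delta_s^\top$ has operator norm $\lesssim1$. The centered sum has Frobenius $L^2$ norm $\lesssim(N^2\sum h_s^4)^{1/2}\lesssim N/\sqrt T$. Since $\||\xi|^2\|_{L^2}\lesssim N$, the first term has mean $\lesssim N+N^2/\sqrt T$.

In the second term, clip $X_l^{(s)}$ to $[-R,R]$. Part 1 applies to $\xi_l\xi/c_l$, with approximations $\xi_l^J\xi^J/c_l$. It bounds the mean of the clipped part by a constant times $c_lRN\kappa^{1/4}$. Because $X_l^{(s)}$ is bounded in $L^4$, the remaining martingale has $L^2$ norm $\lesssim\sqrt N/R$ and contributes $\lesssim c_lN/R$. Sum over $l$, using $\sum c_l\lesssim N$, and take $R=\kappa^{-1/8}$. ∎

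We apply the lemma to $X=(\theta^\top m_j)_{j\le N}$ for fixed $\theta$. Setting $F_t=0$ outside $1,\dots,T$, we have
$$P_s=T^{-1/2}\sum_k(\theta^\top F_{s+k})D_{s+k}\Psi_{s+k,k},\qquad h_s=|\theta|T^{-1/2}\sum_k\psi_k|F_{s+k}|.\tag{A.3}$$
Assumption 1.1 makes $P_s$ predictable, and Young's convolution inequality gives the required bounds on $h$.

### A.2 Identification and the Starting Value

Put $\eta=\delta^{-1/2}+\|W\odot e\|_{\rm op}/\sqrt{NT}$. We repeatedly use
$$\|af^\top\|_W\le\|a\|\|f\|,\qquad|\langle e,af^\top\rangle_W|\le\eta\|a\|\|f\|.$$

**Lemma 2.** $\eta^2=O_P(\delta^{-1}+\delta^{-1/2}T^{-1/4})$.

*Proof.* Fix a lag $k$. For the matrix with columns $D_t\Psi_{t,k}\varepsilon'_{t-k}$, every bilinear form in unit vectors is a sub-Gaussian martingale sum with variance proxy $R^2\psi_k^2$. Taking $1/4$-nets of the two spheres shows that its expected operator norm is $\lesssim R\psi_k\sqrt{N+T}$.

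For the columns $z_t=D_t\Psi_{t,k}\varepsilon''_{t-k}$, the compensator of $\sum z_tz_t^\top$ has operator norm $\lesssim\psi_k^2T/R^2$. The centered sum has Frobenius $L^2$ norm $\lesssim\psi_k^2N\sqrt T/R^2$.

Summing over $k$ gives $\eta^2=O_P(R^2/\delta+R^{-2}T^{-1/2})$. Take $R^2=\max(1,\delta^{1/2}T^{-1/4})$. ∎

Let $\tilde P$ project onto the columns of $\tilde\Lambda$. The next lemma is a quantitative form of identification from $(r+1)$-tuples of rows, an idea used by Pimentel-Alarcón, Boston and Nowak (2016).

**Lemma 3.** *On the overlap event, for every normalized $\tilde\Lambda$ and all $a,f$,*
$$\|(I_N-\tilde P)a\|^2\le\frac{r+1}q\,\|aF^\top+\tilde\Lambda f^\top\|_W^2 .$$

*Proof.* Draw $i_0,\dots,i_r$ independently and uniformly. Let $c_k$ be $(-1)^k$ times the determinant of the rows $\tilde\Lambda_{i_l}$, $l\ne k$. Then $\sum c_k\tilde\Lambda_{i_k}=0$. For $X=aF^\top+\tilde\Lambda f^\top$, overlap gives
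$$q\Big|\sum_kc_ka_{i_k}\Big|^2\le\frac1T\sum_{t\in\mathcal Q_{\{i_0,\dots,i_r\}}}\Big(\sum_kc_kX_{i_kt}\Big)^2\le(r+1)\sum_kc_k^2\,\frac1T\sum_tW_{i_kt}X_{i_kt}^2 .$$
Average over the draw. By Cauchy–Binet, $c_k^2$ has mean $r!$, and the left side has mean $q(r+1)!\,\|(I_N-\tilde P)a\|^2$. Since $c_k$ is independent of $i_k$, the right side has mean $(r+1)^2r!\,\|X\|_W^2$. ∎

**The general starting value.** Put $R_0=\log\delta$. Let $\check C$ minimize $\|Y-X\|_W$ over matrices $X$ of nuclear norm at most $R_0\sqrt{NT}$. For each $r$-tuple $\mathcal I$ of units and each $i$, regress row $i$ of $\check C$ on the rows in $\mathcal I$ over the periods $\mathcal Q_{\mathcal I\cup\{i\}}$, restricting the coefficient to length at most $R_0$. Stack the coefficients in a matrix $a^{\mathcal I}$. Choose the tuple that minimizes $\min_f\|\check C-a^{\mathcal I}f^\top\|_W$. Start from an $r$-dimensional space containing the columns of $a^{\mathcal I}$.

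**Lemma 4.** *Both starting values satisfy $\|(I_N-\tilde P)\Lambda\|=o_P(1)$.*

*Proof.* Under staggered adoption, the fully observed periods $\mathcal Q$ are those of the earliest adopter, so $F_{\mathcal Q}^\top F_{\mathcal Q}\succeq qTI_r$. Weyl's inequality gives $\|(I_N-\tilde P)C_{\mathcal Q}\|_{\rm op}\le2\eta\sqrt{NT}$, which proves the claim.

In general, $C$ satisfies the nuclear norm constraint with probability tending to one. Then
$$\|\check C-C\|_W^2\le2\langle e,\check C-C\rangle_W\le4R_0\eta=:\omega_0^2,$$
and $R_0\omega_0=o_P(1)$ by Lemma 2. Let $\omega_i^2=T^{-1}\sum_tW_{it}(\check C_{it}-C_{it})^2$.

For a uniformly drawn tuple, $\det(\Lambda_{\mathcal I})^2$ has mean at least $r!q^r$, and its second moment is bounded by Hadamard's inequality. The Paley–Zygmund and Markov inequalities therefore give a tuple with $|\Lambda_{\mathcal I}|+|\Lambda_{\mathcal I}^{-1}|\lesssim1$ and $\sum_{j\in\mathcal I}\omega_j\lesssim\omega_0$.

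Put $x=\Lambda\Lambda_{\mathcal I}^{-1}$. If $|x_i|\le R_0$, comparing the regression objective at $x_i$ and at $a_i^{\mathcal I}$ and using overlap gives $|a_i^{\mathcal I}-x_i|\lesssim\omega_i+R_0\omega_0$. Otherwise $|a_i^{\mathcal I}-x_i|\le2|x_i|^2/R_0$. Hence $\|a^{\mathcal I}-x\|\lesssim R_0\omega_0+1/R_0=o_P(1)$.

With $f=F\Lambda_{\mathcal I}^\top$, this tuple fits $\check C$ with error $o_P(1)$. The selected tuple therefore fits $\check C$, and hence $C$, with error $o_P(1)$. Apply Lemma 3 with $a=\Lambda$. ∎

### A.3 Proof of Theorem 1

Steps 1–3 are deterministic on the overlap event.

*Step 1: The update contracts.* Let $\omega=\|(I_N-\tilde P)\Lambda\|$, and suppose $\omega$ and $\eta$ are below a small constant. The update depends only on the current column space, so we may use the basis $\bar\Lambda=\tilde P\Lambda$. Let $\bar F$ be the corresponding regression coefficients, and put $a^*=\Lambda-\bar\Lambda$ and $f^*=F-\bar F$.

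Overlap gives $\|\bar\Lambda f^\top\|_W\ge(\sqrt q-\omega)\|f\|$ for all $f$. The residual $\bar\Lambda f^{*\top}+a^*F^\top+e$ is $W$-orthogonal to $\bar\Lambda f^{*\top}$. Hence $\|f^*\|\lesssim\omega+\eta$.

For $x=(a,f)$ define
$$\|x\|=\|a\|+\|f\|,\qquad\mathcal Jx=aF^\top+\Lambda f^\top,\qquad\bar{\mathcal J}x=a\bar F^\top+\bar\Lambda f^\top.$$
On $\mathcal V=\{x:\tilde Pa=0\}$, Lemma 3 gives $\|a\|\lesssim\|\bar{\mathcal J}x\|_W+\|a\|\|f^*\|$. Together with the lower bound on $\|\bar\Lambda f^\top\|_W$, this yields $\|x\|\lesssim\|\bar{\mathcal J}x\|_W$ on $\mathcal V$.

Since $Y=\bar{\mathcal J}(a^*,F)+a^*f^{*\top}+e$, the solution of (3) is $(a^*,F)+z$, where $z=(z_1,z_2)\in\mathcal V$ satisfies
$$\langle\bar{\mathcal J}z,\bar{\mathcal J}x\rangle_W=\langle e+a^*f^{*\top},\bar{\mathcal J}x\rangle_W\quad\text{for all }x\in\mathcal V.\tag{A.4}$$
Taking $x=z$ gives $\|z\|\lesssim\eta+\omega^2$. The new space is spanned by $\Lambda+z_1$, so the new value of $\omega$ is at most $\|z_1\|\le\omega/2+O(\eta)$. By Lemma 4, with probability tending to one we have $\omega\lesssim\eta$ before the last update.

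*Step 2: Expand the last update.* Define
$$\alpha_i=\frac1T\sum_sW_{is}F_sv_s^\top,\qquad\beta_t=\frac1N\sum_jW_{jt}\Lambda_ju_j^\top,$$
$$\bar\rho=\eta^2+\Big(\frac1N\sum_i|\alpha_i\Lambda_i|^2+\frac1T\sum_t|\beta_tF_t|^2\Big)^{1/2}.$$
We have $\|u\|+\|v\|\lesssim\eta$, and hence $\bar\rho\lesssim\eta$.

Let $\Gamma=(\bar\Lambda^\top\bar\Lambda)^{-1}\bar\Lambda^\top u$ and $y=(u-\Lambda\Gamma,\ v+F\Gamma^\top)$. Then $y\in\mathcal V$, $|\Gamma|+\|y\|\lesssim\eta$ and $\mathcal Jy=\mathcal J(u,v)$. The definitions of $u$ and $v$ give, for $x=(a,f)$,
$$\langle\mathcal Jy-e,\mathcal Jx\rangle_W=\frac1N\sum_ia_i^\top\alpha_i\Lambda_i+\frac1T\sum_tf_t^\top\beta_tF_t .$$
Replacing $\mathcal J$ by $\bar{\mathcal J}$ changes the left side by $O(\eta^2\|x\|)$. Compare with (A.4) at $x=z-y$ to obtain $\|z-y\|\lesssim\bar\rho$.

The final space therefore has the basis $\check\Lambda=(\Lambda+z_1)(I_r-\Gamma)^{-1}=\Lambda+\Delta$, where $\|\Delta\|\lesssim\eta$ and $\|\Delta-u\|\lesssim\bar\rho$. Define $H$ by $\tilde\Lambda=\check\Lambda H^\top$. From now on we use the basis $\check\Lambda$ and omit $H$.

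*Step 3: Expand the final regressions.* The Gram matrix of the regression at $t$ differs from $B_t$ by $O(\eta)$, uniformly in $t$. Multiplied by this matrix, $\hat F_t-F_t$ equals
$$B_tv_t+w_t-\frac1N\sum_jW_{jt}\check\Lambda_j\Delta_j^\top F_t,\qquad w_t=\frac1N\sum_jW_{jt}\Delta_je_{jt}.$$
Consequently,
$$|\hat F_t-F_t-v_t|\lesssim\eta|v_t|+|w_t|+|\beta_tF_t|+\bar\rho|F_t|.\tag{A.5}$$
Since $\|w\|\le\eta\|\Delta\|$, it follows that $\|\hat F-F-v\|\lesssim\bar\rho$. The same calculation then applies to the loadings.

Put $\gamma_t=N^{-1}\sum_jW_{jt}e_{jt}u_j$ and $\gamma_i'=T^{-1}\sum_sW_{is}e_{is}v_s$. By Cauchy–Schwarz,
$$\begin{aligned}|\hat F_t-F_t-v_t|&\lesssim\eta|v_t|+|\gamma_t|+|\beta_tF_t|+\bar\rho(|F_t|+\|e_t\|),\\ |\hat\Lambda_i-\Lambda_i-u_i|&\lesssim\eta|u_i|+|\gamma_i'|+|\alpha_i\Lambda_i|+\bar\rho(|\Lambda_i|+\|e_{i\cdot}\|).\end{aligned}\tag{A.6}$$

*Step 4: Bound the cross terms.* Each coordinate of $v_s$ is $x_s^\top e_s/N$, where $x_s$ is a function of $W_s$ and $|x_{sj}|\le|\Lambda_j|/q$. Thus (A.1) gives $\mathbb E|\alpha_i|^2\lesssim1/(NT)$.

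Expand both errors in $\gamma_i'$ by (1). For each pair of lags $(k,l)$, the products
$$W_{is}(\Psi_{s,k}\varepsilon_{s-k})_i\;x_s^\top\Psi_{s,l}\varepsilon_{s-l}$$
become martingale differences after subtracting $\mathbf 1\{k=l\}W_{is}(\Psi_{s,k}\Psi_{s,k}^\top x_s)_i$. Their $L^2$ norms are $\lesssim\psi_k\psi_l\sqrt N$. The subtracted term has unconditional absolute mean $\lesssim\psi_k^2$. Hence $\gamma_i'=O_P((NT)^{-1/2}+N^{-1})$.

The entries of $\sqrt T\beta_t$ and $\sqrt T\gamma_t$ are sums of $r$ terms of the form $\xi^\top X/N$. Here $X$ is as in (A.3), and $\xi_j$ is the product of $W_{jt}$, an entry of $A_j^{-1}$, and either a coordinate of $\Lambda_j$ or $e_{jt}$. Define $\xi^J$ by the same formula after setting to zero the columns decided in $J$ and, within $e_{jt}$, the innovations dated in $J$.

Lemma 1.2 applies with $c_j\asymp1+|\Lambda_j|$. The measure $\mu$ puts mass one at $t-d-1$, mass $\psi_k$ at each $t-k$, and mass $|F_s|^2/T$ at each $s-d-1$. Uniformly in $t$,
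$$\mathbb E|\beta_t|^2+\mathbb E|\gamma_t|^2\lesssim(\kappa^{1/8}+N^{-1}+T^{-1/2})/T\lesssim\rho^2 .$$
With Lemma 2 this gives $\bar\rho=O_P(\rho)$. Now (A.6) proves the first two expansions, and multiplying them proves the third. ∎

### A.4 Proof of Theorem 2

In each part the remainder in Theorem 1 is negligible. It remains to study $(m_i,n_t)$ jointly with their random variances.

Let $G_i=(\Lambda_i,A_i,\Phi_i)$ and $G_t'=(F_t,B_t,\Omega_t)$. Fix $\theta_1,\theta_2\in\mathbb R^r$, and let $\phi$ and $\chi$ be sines or cosines of fixed linear forms. Constants may depend on these choices. Put
$$\Delta_{it}=\mathbb E\Big[\phi(G_i)\chi(G_t')\Big(e^{\mathrm i\theta_1^\top m_i+\mathrm i\theta_2^\top n_t}-e^{-(\theta_1^\top\Phi_i\theta_1+\theta_2^\top\Omega_t\theta_2)/2}\Big)\Big].$$

Suppose $\Delta_{it}\xrightarrow P0$ for all rational choices of the coefficients. The variables $(G_i,G_t',m_i,n_t)$ are tight. In every subsequential limit, $(m,n)$ given $(G,G')$ is then $\mathcal N(0,\operatorname{diag}(\Phi,\Omega))$. By overlap and Assumption 2.4, the limits of $A_i,B_t,\Phi_i,\Omega_t$ are positive definite. Passing to a further subsequence on which $\delta/T$ and $\delta/N$ converge, the continuous mapping theorem gives the claimed normal limits.

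*Step 1: Introduce exponential martingales.* Let $c_s$ be predictable, with $\sum|c_s|^2\lesssim1$ and $\max_{s,j}|c_{sj}|\lesssim\delta^{-1/4}$. Since $\log\mathbb Ee^{\mathrm ix\varepsilon_{js}}=-x^2/2+O(|x|^3)$ near zero, the martingale
$$\mathcal E_s=\prod_{s'\le s}\frac{e^{\mathrm ic_{s'}^\top\varepsilon_{s'}}}{\mathbb E[e^{\mathrm ic_{s'}^\top\varepsilon_{s'}}\mid\mathcal F_{s'-1}]}$$
is bounded. Its terminal value is $\exp(\mathrm i\sum c_s^\top\varepsilon_s+\frac12\sum|c_s|^2)+O(\delta^{-1/4})$. By Taylor expansion, its increments are $\mathcal E_{s-1}(\mathrm ic_s^\top\varepsilon_s+R_s)$, where $R_s$ is a martingale difference with conditional second moment $\lesssim|c_s|^4$.

Apply this to $\theta_1^\top m_i$, for which $c_s$ is row $i$ of $P_s$ in (A.3), and call the terminal value $\mathcal E^i$. Apply it also to $\theta_2^\top n_t$, and call the terminal value $\tilde{\mathcal E}^t$. In the second case $c_{t-k}=N^{-1/2}\Psi_{t,k}^\top D_t\Lambda\theta_2$ has length $\lesssim\psi_k$ and coordinates $\lesssim N^{-1/4}$.

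The two sums $\sum|c_s|^2$ equal $\theta_1^\top\Phi_i\theta_1$ and $\theta_2^\top\Omega_t\theta_2$. Put $\bar\phi_i=\phi(G_i)e^{-\theta_1^\top\Phi_i\theta_1/2}$ and $\bar\chi_t=\chi(G_t')e^{-\theta_2^\top\Omega_t\theta_2/2}$. Then, uniformly in $(i,t)$,
$$\Delta_{it}=\mathbb E[\bar\phi_i\mathcal E^i\,\bar\chi_t(\tilde{\mathcal E}^t-1)]+\mathbb E[\bar\phi_i\bar\chi_t(\mathcal E^i-1)]+o(1).\tag{A.7}$$

*Step 2: Average the first term over $t$.* The variable $\bar\chi_t$ is $\mathcal F_{t-d-1}$-measurable. Hence $\bar\chi_t(\tilde{\mathcal E}^t-1)$ is a sum over $k$ of martingale differences dated $t-k$, with $L^2$ norms $\lesssim\psi_k$. For fixed $k$ these are orthogonal across $t$. By Bessel's inequality, the absolute value of the first term in (A.7) has average $\lesssim T^{-1/2}$ over $t$.

*Step 3: Average the second term over $i$.* Up to an error of order $T^{-1/2}$ in $L^2$, $\mathcal E^i-1$ is coordinate $i$ of
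$$\mathrm i\sum_s\operatorname{diag}(\mathcal E_{s-1}^1,\dots,\mathcal E_{s-1}^N)P_s\varepsilon_s .$$
The real and imaginary parts of this vector have the form required in Lemma 1.

Take $\xi_i=\pm\bar\phi_i\bar\chi_t$ with nonrandom signs, and form $\xi^J$ by setting the columns decided in $J$ to zero. Setting column $s$ to zero changes $A_i$ by at most $|F_s|^2/T$. It changes $\Phi_i$ by at most
$$\frac2T|F_s|\sum_{s',k}\psi_k\psi_{k+|s-s'|}|F_{s'}|.$$
These bounds have sum $\lesssim1$ over $s$, and $\bar\chi_t$ depends only on column $t$. Lemma 1.1 thus shows that the absolute value of the second term in (A.7) has average $\lesssim\kappa^{1/4}+T^{-1/2}$ over $i$.

*Step 4: Prove parts 1–3.* Suppose $\kappa\to0$. Enumerate the rational choices by $l\ge1$, and let $D_{it}$ be the unconditional mean of $\sum_l2^{-l}|\Delta_{it}^{(l)}|$. By Steps 2 and 3, the average $\bar D$ of $D_{it}$ tends to zero. Exclude the $o(NT)$ entries with $D_{it}>\sqrt{\bar D}$. For part 1, exclude the $o(N)$ units all of whose entries are excluded. This proves parts 1 and 3 when $\kappa\to0$.

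For any rule, take $\theta_1=0$ and let $\phi$ depend only on $\Lambda_i$. Then both expectations in (A.7) vanish. So $n_t$ is asymptotically normal given $(\Lambda_i,G_t')$ at every entry, which proves part 2. It also proves part 3 without exceptions when $N/T\to0$, because $F_t^\top u_i$ and its variance are then negligible.

In general, split the sequence according to whether $\kappa\le\delta/T$. On one subsequence $\kappa\to0$, and on the other $N/T\to0$. This completes part 3.

*Step 5: Prove cases (a) and (b).* In case (a), $\bar\phi_i\bar\chi_t$ is nonrandom up to $o_P(1)$. Also, $\mathbb E[\mathcal E^i\tilde{\mathcal E}^t]-1$ is the sum of the expected products of increments, which is $O(T^{-1/4}\sum\psi_k)$. Hence $\Delta_{it}\xrightarrow P0$.

In case (b) we may assume $\kappa\to0$. The rows of $(W,e)$ are independent, and deleting unit $i$ changes $(G_t',n_t)$ by $o_P(1)$. Both expectations in the definition of $\Delta_{it}$ then factor into a part for unit $i$ and a part for period $t$. The period parts agree up to $o_P(1)$ because $\mathbb E[\bar\chi_t(\tilde{\mathcal E}^t-1)]=0$. The unit parts agree up to $o_P(1)$ by Step 3, with Lemma 1.1 applied to that single row. ∎

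### A.5 Proof of Theorem 3

All distributions in this proof are unconditional. We use the following fact. If $Z_n$ and $Z_n-D_n$ both converge to $\mathcal N(0,1)$ and $D_n\ge0$, then $D_n\xrightarrow P0$. This holds because $\mathbb E[\arctan Z_n-\arctan(Z_n-D_n)]\to0$ and $Z_n$ is tight.

**Part 1.** We select a common part of two distributions, as in the lower bounds of Ma et al. (2024). To do so exactly with finite memory, we round likelihood ratios to a lattice, as in Doroshenko et al. (2022).

*The two models.* Put $L'=\min(L,\lfloor T/2\rfloor)$, $n=\lfloor T/(2L')\rfloor$, $T_0=nL'\in[T/4,T/2]$ and $h=T_0^{-1/2}$. In model $\pm$, the factor equals $1$ up to $T_0$ and $1/(1\pm h)$ afterwards. All units are observed up to $T_0$.

The first $\lfloor\kappa N/8\rfloor$ units have independent loadings, uniform on $\{1-h,1+h\}$. The others have loading $1$ and are missing after $T_0$. Their missing entries number more than $NT/3$, and their common components differ between the models by at least $2h$.

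*Labels.* Let $p_\pm$ be the density of a block $y$ of $L'$ pre-period outcomes with mean $1\pm h$. Put $\lambda(y)=\log(p_+(y)/p_-(y))$ and $\tau=n^{-1/2}$. Let $Q_-(\cdot\mid y)$ be the distribution on the two integers surrounding $\lambda(y)/\tau$ under which $e^{\tau k}$ has mean $e^{\lambda(y)}$. Then $Q_+(k\mid y)=e^{\tau k-\lambda(y)}Q_-(k\mid y)$ is also a distribution, and
$$p_+(y)Q_+(k\mid y)=e^{\tau k}p_-(y)Q_-(k\mid y).$$

*The rule.* In model $\pm$, only units with loading $1\pm h$ can remain after $T_0$. Such a unit draws a label $k_a\sim Q_\pm(\cdot\mid y_a)$ for each of its $n$ blocks. Let $K=\sum k_a$. If all partial sums of the labels lie in $[-16n,16n]$, the unit remains with probability $\min(1,e^{\mp\tau K})$. Otherwise it leaves at $T_0$.

This needs at most $35n$ states, or $8\log(2T/L)$ bits, for each unit of the first group. The total is at most $bN$ bits.

*Equality of distributions.* In both models, the joint density of the pre-period outcomes, the labels and the event of remaining is
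$$\frac12\prod_{a=1}^np_-(y_a)Q_-(k_a\mid y_a)\cdot\min(1,e^{\tau K})\cdot\mathbf 1\{\text{all partial sums lie in }[-16n,16n]\}.$$
The marginal law of the pre-period outcomes is the same in both models, so the densities for leaving units agree as well. The later outcomes of remaining units are independent $\mathcal N(1,1)$ in both models. Units are independent, so the observed data have the same law.

*Overlap.* Under $p_-$ we have $\lambda\sim\mathcal N(-2/n,4/n)$. Since $|k_a-\lambda/\tau|\le1$, it follows that $\mathbb Ek_a^2\le16$. Hoeffding's lemma gives $\mathbb E[\tau K]\ge-2-1/8$, and $\operatorname{Var}(\tau K)\le16$. By the Markov and Chebyshev inequalities, $\sum|k_a|\le16n$ and $\tau K\ge-11$ hold together with probability at least $1/2$.

Each unit of the first group thus remains with probability at least $e^{-11}/4$. Since $\liminf\kappa>0$, Assumption 1.2 holds.

Finally, $T=O(N)$ and $\tilde s_{it}=O_P(\delta^{-1/2})$ imply that $2h/\tilde s_{it}$ does not tend to zero in probability. The opening fact rules out normality in both models.

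**Part 2.** Let $T_0=\lfloor T/2\rfloor$. Put $F_s=(1,0)^\top$ for $s\le T_0$, $F_s=((-1)^s,1)^\top$ for $T_0<s<T$, and $F_T=(0,1)^\top$. Units $j\ge2$ are always observed, and their loadings alternate between the two coordinate vectors. Let $\Lambda_1=(\lambda_1,\lambda_2)^\top\sim\mathcal N(0,I_2)$, so that $C_{1T}=\lambda_2$.

Let $z$ be the average of $e_{1s}$ over $s\le T_0$. In model $\pm$, unit $1$ is observed up to $T_0$, and afterwards only at those $s<T$ with $(-1)^s=\pm\operatorname{sign}z$. Overlap holds in both models.

To implement the rule, round each error to a multiple of $1/T$ in $[-T,T]$ and keep the sum. This uses $O(T^3)\le2^N$ states and gives the correct sign with probability tending to one. We may therefore argue with the exact sign.

Starting from model $-$, set $e_{1s}'=e_{1s}-2z$ for $s\le T_0$, keep the other errors, and put
$$\lambda_1'=\lambda_1+2z,\qquad\lambda_2'=\lambda_2+2|z|.$$
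The primed errors are again independent standard normal, with average $z'=-z$. Model $+$ applied to the primed variables produces exactly the original data.

Given the primed errors, $(\lambda_1',\lambda_2')$ is standard normal shifted by $O(|z|)$. The law of the primed variables is thus within $O(T^{-1/2})$ of model $+$ in total variation. Normality at $(1,T)$ in both models would force $2|z|/\tilde s_{1T}\xrightarrow P0$. This contradicts $\tilde s_{1T}=O_P(T^{-1/2})$. ∎

### A.6 Proof of Proposition 1

The estimator $\hat\sigma_{it}^2$ does not depend on the basis. By (A.5), $|\hat F_s-F_s|\lesssim|v_s|+\eta(\|e_s\|+|F_s|)$, and likewise for the loadings. Hence
$$\frac1T\sum_s|\hat F_s-F_s|^4+\frac1N\sum_j|\hat\Lambda_j-\Lambda_j|^4=o_P(1).$$
Together with Theorem 1 and Hölder's inequality, this lets us replace the estimated factors, loadings and errors by the true ones in all four matrices, at a cost of $o_P(1)$.

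For $s\le s'\le s+d$, the variable $W_{is}W_{is'}(e_{is}e_{is'}-\mathbb E[e_{is}e_{is'}])$ is $\mathcal F_{s'}$-measurable and has mean zero given $\mathcal F_{s'-d-1}$. Two such variables are uncorrelated when their indices $s'$ differ by more than $d$. The error in $\Phi_i$ therefore has second moment $\lesssim T^{-2}\sum|F_s|^4\lesssim1/T$.

Given $\mathcal F_{t-d-1}$, each entry of the error in $\Omega_t$ is a centered quadratic form in independent innovations. Its variance is $\lesssim N^{-2}\sum|\Lambda_j|^4\lesssim1/N$. Thus $\delta(\hat\sigma_{it}^2-\sigma_{it}^2)=o_P(1)$, and nondegeneracy gives the result. ∎

### A.7 Proof of Theorem 4

Mark quantities computed from $W^\circ$ with a circle. Lemmas 1 and 2, Step 4 of A.3 and the bounds on $\Delta_{it}$ do not use overlap, so they apply to $W^\circ$. The deterministic arguments apply to $W$. It suffices to compare the two sets of quantities.

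Let $\vartheta=p/T$ and $\zeta_{jt}=|W_{jt}-W_{jt}^\circ|$. If $z_t\ge0$ and $T^{-1}\sum_t\mathbb Ez_t^4\lesssim1$, Hölder's inequality gives
$$\Big\|\frac1T\sum_t\zeta_{jt}z_t\Big\|_{L^4}\lesssim\vartheta^{3/4}=o(T^{-1/2}).\tag{A.8}$$

Taking $z_t=e_{jt}^2$ gives $\eta^2\le2(\eta^\circ)^2+o_P(T^{-1/2})$, so Lemma 4 still holds. Taking $z_t=|F_t||e_{jt}|$, and using $|A_j-A_j^\circ|\lesssim\sqrt\vartheta$, gives $\|u_j-u_j^\circ\|_{L^4}=o(T^{-1/2})$ uniformly in $j$.

Next,
$$|v_t-v_t^\circ|\lesssim\frac1N\sum_j\zeta_{jt}(1+|\Lambda_j|^2)(|e_{jt}|+|n_t^\circ|).$$
By (A.8) and the eighth moment bounds, the quantity
$$\frac1T\sum_t(1+|F_t|+|e_{it}|)\big(|v_t-v_t^\circ|+\zeta_{it}|v_t^\circ|\big)$$
is $o(T^{-1/2})$ in $L^4$, uniformly in $i$. The same is therefore true of $\alpha_i-\alpha_i^\circ$ and $\gamma_i'-\gamma_i'^\circ$. It also follows that $v_t-v_t^\circ=o_P(T^{-1/2})$ for almost all $t$.

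Put $x_t=N^{-1}\sum_j\zeta_{jt}|\Lambda_j|^2$ and $x_t'=N^{-1}\sum_j\zeta_{jt}e_{jt}^2$. Then
$$|\beta_t-\beta_t^\circ|\lesssim\|u-u^\circ\|+\sqrt{x_t}\,\|u^\circ\|,\qquad|\gamma_t-\gamma_t^\circ|\le\|e_t\|\|u-u^\circ\|+\sqrt{x_t'}\,\|u^\circ\|.$$
Since $T^{-1}\sum|F_t|^2x_t\lesssim\sqrt\vartheta$, we obtain $\bar\rho=O_P(\rho)+o_P(T^{-1/2})$.

The fractions $\vartheta_t=N^{-1}\sum_j\zeta_{jt}$ have average at most $\vartheta$. So for almost all $t$, the variables $\vartheta_t$, $x_t$ and $x_t'$ are $o_P(1)$. For these $t$, (A.6) gives the expansions of Theorem 1 with leading terms $u_i^\circ,v_t^\circ$ and remainder $O_P(\rho)+o_P(T^{-1/2})$. Moreover,
$$|A_i-A_i^\circ|+|\Phi_i-\Phi_i^\circ|\lesssim\vartheta^{1/4},\qquad|B_t-B_t^\circ|+|\Omega_t-\Omega_t^\circ|\lesssim\sqrt{x_t}.$$
The normal limits now follow from A.4.

For Proposition 1, the sample moments based on the true errors change by $o_P(1)$ when $W$ is replaced by $W^\circ$, by Cauchy–Schwarz. The fourth moment bound for $u$ was shown above. For $v$ we have
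$$|v_t|^4\lesssim N^{-2}|n_t^\circ|^4+\vartheta_t^3\,N^{-1}\sum_j|\Lambda_j|^4e_{jt}^4,$$
whose time average is $o_P(1)$, again by Cauchy–Schwarz. The argument of A.6 therefore applies. ∎
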